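\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
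\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sTor}{\mathcal{T}or}
\newcommand{\id}{\mathrm{id}}

\title[The fundamental theorem of HPD via a blow-up]{The fundamental theorem of homological projective duality via a filtered blow-up formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the fundamental theorem of homological projective duality, in the form stated by Rennemo for subcategories of smooth quotient stacks and arbitrary linear systems.

We place the dual linear section inside a larger category, which has a decomposition of blow-up type, and recognise it as the orthogonal of some of the pieces.
The remaining pieces are the ones in the theorem.
\end{abstract}

\maketitle

\section{Introduction}
Kuznetsov's homological projective duality \cite{Kuz07} attaches to a variety $X \to \PP V$ with a Lefschetz decomposition a dual category over $\PP V^{\vee}$.
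Its fundamental theorem says that a linear section of $X$ and the orthogonal linear section of the dual share a semi-orthogonal piece, and that the other pieces can be read off from the Lefschetz decomposition.
Rennemo \cite{Ren} extended the theorem to subcategories of smooth quotient stacks, allowing base points and sections of any dimension.

The proofs we know of all follow objects through long chains of mutations, or vary the linear subspace over Grassmannians.
In this paper we prove Rennemo's form of the theorem without doing either.
Section \ref{sec:relation} compares the arguments.

\subsection{Results}
\label{sec:results}
Let $X = [A/G]$ be the quotient of a smooth quasi-projective variety by a reductive group.
Suppose that $X$ is ext finite, so that the total Ext space between two coherent sheaves has finite dimension.
Let $\cL$ be a line bundle on $X$, and let $\cD \subseteq D^{b}(X)$ be a subcategory, stable under $-\otimes\cL^{\pm 1}$, with a Lefschetz decomposition
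\[
\cD = \langle \cA_{0}, \cA_{1}(\cL), \ldots, \cA_{n}(n\cL) \rangle, \qquad \cA_{0} \supseteq \cA_{1} \supseteq \cdots \supseteq \cA_{n},
\]
whose pieces are saturated.
Put $\cA_{j} = 0$ for $j > n$, and let $m$ be the least $j$ with $\cA_{j} \neq \cA_{0}$.

Fix a subspace $L \subseteq V^{\vee} = H^{0}(X,\cL)$ of dimension $l$, and write $\cM = \cO_{\PP L}(1)$.
We denote by $\cD_{L^{\perp}}$ the restriction of $\cD$ to the base locus $X_{L^{\perp}}$ of $L$, and by $\cD^{\vee}_{L}$ the restriction of the HP dual category to $\PP L$.
These are the categories of matrix factorisations defined in \cite{Ren}, and Section \ref{sec:definitions} recalls the definitions.

\begin{thm}[{\cite[Thm.~1.1]{Kuz07}, \cite[Thm.~1.1]{Ren}}]
\label{thm:main}
There is a triangulated category $\cC_{L}$, embedded fully faithfully in both $\cD_{L^{\perp}}$ and $\cD^{\vee}_{L}$, and a chain $\cB_{m} \subseteq \cdots \subseteq \cB_{l-1}$ of admissible subcategories of $\cD^{\vee}_{L}$, giving semi-orthogonal decompositions
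\begin{align}
\cD_{L^{\perp}} &= \langle \cC_{L}, \cA_{l}(l\cL), \ldots, \cA_{n}(n\cL) \rangle, \label{eqn:first}\\
\cD^{\vee}_{L} &= \langle \cB_{l-1}(-(l-1)\cM), \ldots, \cB_{m}(-m\cM), \cC_{L} \rangle. \label{eqn:second}
\end{align}
Moreover $\cB_{j}$ is equivalent to $\cA_{j}^{*} := \cA_{0} \cap \cA_{j}^{\perp}$.
\end{thm}

As in \cite{Ren}, the bundle $\cL$ need not be globally generated, and there is no condition on the dimension of $X_{L^{\perp}}$.

\subsection{Outline of the argument}
Filter $\cD$ by the subcategories
\[
\cG_{j} = \langle \cA_{0}, \cA_{1}(\cL), \ldots, \cA_{j}(j\cL) \rangle, \qquad \cG_{-1} = 0.
\]
The category $\cD_{L^{\perp}}$ consists of factorisations on a vector bundle $\cZ_{+}$ over $X$.
We take $\cC_{L}$ to be the objects whose restriction to the zero section lies in $\cG_{l-1}$.
The decomposition \eqref{eqn:first} is then the usual Koszul argument, and the content of the theorem is \eqref{eqn:second}.

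The category $\cD^{\vee}_{L}$ consists of factorisations on the blow-up $\cZ_{-}$ of $\cZ_{+}$ in the zero section.
The exceptional divisor is $X \times \PP L$, with normal bundle $\cN = \cL^{-1} \boxtimes \cM^{-1}$.
The restriction of an object to this divisor has Beilinson components $a_{j} \otimes \cN^{j}$, where $a_{j} \in D^{b}(X)$ and $0 \le j \le l-1$.
The object lies in $\cD^{\vee}_{L}$ when $a_{j} \in \cA_{0}(j\cL)$ for all $j$.

The idea of the proof is to relax this condition to $a_{j} \in \cG_{j}$, which defines a larger category $\cW$.
Because the $\cG_{j}$ increase with $j$, the proof of the blow-up formula runs inside $\cW$ and gives, up to equivalences of the pieces,
\[
\cW = \langle \cC_{L}, \cG_{l-2}, \ldots, \cG_{0} \rangle.
\]
Now let $\cK_{j}$ be the complement of $\cA_{0}(j\cL)$ in $\cG_{j}$.
The same category is the complement of $\cA_{j}^{*}(j\cL)$ in $\cG_{j-1}$:
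\[
\cG_{j} = \langle \cK_{j}, \cA_{0}(j\cL) \rangle, \qquad \cG_{j-1} = \langle \cK_{j}, \cA_{j}^{*}(j\cL) \rangle.
\]
By the first equality, $\cD^{\vee}_{L}$ is the orthogonal in $\cW$ of the $\cK_{j}$.
By the second, the $\cK_{j}$ are pieces of a decomposition of $\cW$ whose other pieces are $\cC_{L}, \cA_{l-1}^{*}, \ldots, \cA_{1}^{*}$.
Mutating the $\cK_{j}$ away leaves a decomposition of $\cD^{\vee}_{L}$ into these other pieces.

\subsection{Relation to existing work}
\label{sec:relation}
Kuznetsov's proof \cite{Kuz07}, and Perry's extension of it to noncommutative schemes \cite{Per}, go through the universal families of linear sections over Grassmannians.

Our starting point is that of Thomas \cite{Tho}, who deduces the rectangular case from Orlov's decomposition of the universal hyperplane section \cite{Orl06}.
Jiang--Leung--Xie \cite{JLX} extend his method to arbitrary Lefschetz decompositions.
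These papers compare two decompositions by a ``chess game'', which they attribute to Kuznetsov.
One induction on a two-dimensional array of subcategories proves full faithfulness, and a second proves generation.
For us both properties come from Lemma \ref{lem:delete}, which applies to any semi-orthogonal decomposition.

The setting and definitions are those of \cite{Ren}, which builds on \cite{BDFIK}.
We also take from \cite{Ren} the idea of a ``window'' cut out by imposing a different subcategory in each weight.
Windows go back to \cite{Seg,HL,BFK19}, and windows refined by a semi-orthogonal decomposition appear in \cite{HLS}.
Rennemo intersects two windows on a GIT quotient stack.
This requires a non-standard window equivalence, a second Lefschetz decomposition of $\cD$, and inductive bounds on the weights of two projection functors.
Enlarging the window to $\cW$ removes the need for all three, and for the GIT quotient.

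The individual tools are known.
Lemma \ref{lem:peel} is an abstract form of an argument of Kuznetsov \cite[Sec.~4]{Kuz08}, Lemma \ref{lem:delete} is a standard mutation, and the inclusion $\cA_{0}(j\cL) \subseteq \cG_{j}$ is in \cite[Sec.~4]{Kuz07}.
Lemma \ref{lem:blowup} is a version for factorisations of part of Orlov's blow-up theorem \cite{Orl92}; see \cite{LS} for the non-equivariant case.
We include proofs of all of these.
What we believe to be new is the category $\cW$ and the comparison of Propositions \ref{prop:window} and \ref{prop:orthogonal}.

We do not treat the further results of \cite{Kuz07,JLX,Per}, such as reflexivity of the duality, non-linear sections and general base schemes.

\subsection{Conventions}
The ground field is $\CC$, and functors are derived.
Subcategories are strictly full and triangulated, and they are generated using shifts and cones.
We write $\Hom$ for the sum of the morphism spaces of all degrees.
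Formulas for objects hold up to shift, except where a shift is displayed.
If $u$ is a functor, $u^{-1}\cS$ is the subcategory of objects $E$ with $uE \in \cS$.

\section{Technical background}
\subsection{Semi-orthogonal decompositions}
The notation $\cT = \langle \cT_{1}, \ldots, \cT_{r} \rangle$ means that the $\cT_{k}$ generate $\cT$ and that $\Hom(\cT_{k}, \cT_{j}) = 0$ for $k > j$.
A subcategory is left or right admissible if its inclusion has an adjoint on that side, and admissible if it has both.
A category is saturated if all exact functors from it to $D^{b}(\CC)$, covariant or contravariant, are representable.
We use the following facts, for which see \cite{BK} and \cite[Sec.~2]{Kuz07}.
\begin{itemize}
\item[(A1)] If $\cT = \langle \cT_{1}, \cT_{2} \rangle$, then $\cT_{1} = \cT_{2}^{\perp}$ is left admissible, $\cT_{2} = {}^{\perp}\cT_{1}$ is right admissible, and each $E \in \cT$ lies in a unique triangle $E_{2} \to E \to E_{1}$ with $E_{k} \in \cT_{k}$.
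Every left (resp.~right) admissible subcategory arises as such a $\cT_{1}$ (resp.~$\cT_{2}$).
\item[(A2)] A semi-orthogonal sequence of left (resp.~right) admissible subcategories generates a left (resp.~right) admissible subcategory.
\item[(A3)] If $\cB \subseteq \cT$ is admissible, then $\cB^{\perp} \cong \cT/\cB \cong {}^{\perp}\cB$.
\item[(A4)] A left or right admissible subcategory of a saturated category is saturated.
\item[(A5)] A saturated subcategory $\cB \subseteq \cT$ is admissible if $\Hom(b,E)$ and $\Hom(E,b)$ have finite dimension for all $b \in \cB$ and $E \in \cT$.
(The objects representing these functors of $b$ give the adjoints.)
\end{itemize}

The next lemma produces decompositions, and the one after it removes pieces from them.

\begin{lemma}
\label{lem:peel}
Let $u \colon \cT \to \cT'$ be an exact functor with left adjoint $F$, and let $\cS = \langle \cS', \cU \rangle$ be a subcategory of $\cT'$.
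Suppose that the cone of the unit $a \to uFa$ lies in $\cS'$ for all $a \in \cU$.
Then $F$ is fully faithful on $\cU$, and
\[
u^{-1}\cS = \langle u^{-1}\cS', F\cU \rangle.
\]
\end{lemma}
\begin{proof}
The hypothesis gives $F\cU \subseteq u^{-1}\cS$.
As $\Hom(\cU,\cS') = 0$, we have $\Hom(Fa,Fb) = \Hom(a,uFb) = \Hom(a,b)$ for $a,b \in \cU$, and also $\Hom(F\cU, u^{-1}\cS') = 0$.

If $E \in u^{-1}\cS$, there is a map $a \to uE$ with $a \in \cU$ and cone in $\cS'$.
It factors as $a \to uFa \to uE$, where the second arrow is $u$ applied to the adjoint map $Fa \to E$.
By the octahedral axiom, the cone of this second arrow lies in $\cS'$.
So the cone of $Fa \to E$ lies in $u^{-1}\cS'$.
\end{proof}

\begin{lemma}
\label{lem:delete}
Let $\cT = \langle \cY_{0}, \cQ_{1}, \cY_{1}, \ldots, \cQ_{r}, \cY_{r} \rangle$, with each $\cQ_{k}$ left admissible, and let $\cR = {}^{\perp}\langle \cQ_{1}, \ldots, \cQ_{r} \rangle$.
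Then the inclusion of $\cR$ has a right adjoint $\pi$, which is fully faithful on each $\cY_{k}$, and
\[
\cR = \langle \pi\cY_{0}, \ldots, \pi\cY_{r} \rangle.
\]
\end{lemma}
\begin{proof}
The adjoint exists by (A1) and (A2).
Let $y \in \cY_{k}$ and put $\cQ_{>k} = \langle \cQ_{k+1}, \ldots, \cQ_{r} \rangle$.
The same facts give a triangle $y' \to y \to q$ with $q \in \cQ_{>k}$ and $y' \in {}^{\perp}\cQ_{>k}$.
Both $y$ and $q$ are left orthogonal to $\cQ_{1}, \ldots, \cQ_{k}$, so $y' \in \cR$, and hence $y' = \pi y$.
If $x \in \cY_{j}$ with $j \le k$, then $\Hom(q,x) = 0$, and so
\[
\Hom(\pi y, \pi x) = \Hom(\pi y, x) = \Hom(y,x).
\]
This proves full faithfulness and semi-orthogonality.
The $\pi\cY_{k}$ generate $\cR$, because $\pi$ is essentially surjective and kills the $\cQ_{k}$.
\end{proof}

\subsection{Matrix factorisations}
An LG model $(Z,W)$ will be a stack $Z = [A'/G]$, with $A'$ smooth and quasi-projective, together with a grading and a function $W$ of degree $2$.
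The grading is an action of a torus $\CC^{*}_{R}$ on $A'$ which commutes with $G$, and in which $-1$ acts trivially.
A factorisation is a $\CC^{*}_{R}$-equivariant coherent sheaf on $Z$ with an endomorphism $d$ of degree $1$ satisfying $d^{2} = W$.
The category $D^{b}(Z,W)$ is the homotopy category of factorisations modulo totalisations of bounded exact sequences.
For the trivial grading and $W = 0$ it is $D^{b}(Z)$.

We need only the basic formalism, for which see \cite[Sec.~3]{BFK14}, \cite{Hir17a}, \cite[Sec.~2]{Hir17b} and \cite{Shi}.
\begin{itemize}
\item[(M1)] Every factorisation has a finite resolution by locally free ones.
These compute pull-backs and the duality $E \mapsto E^{\vee}$, which is an anti-equivalence from $D^{b}(Z,W)$ to $D^{b}(Z,-W)$.
For $E$ locally free, $\Hom(E,F)$ is the hypercohomology of the complex $\sHom(E,F)$.
\item[(M2)] For a proper map $f$ of LG models, $f^{*}$ has a right adjoint $f_{*}$ satisfying the projection formula.
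For a projection $Z \times \PP^{r} \to Z$, it is computed by the \v{C}ech complex of the standard cover of $\PP^{r}$, and commutes with pull-back in $Z$.
\end{itemize}

\begin{lemma}
\label{lem:koszul}
Let $\gamma \colon (Y,W|_{Y}) \to (Z,W)$ be a closed immersion of LG models, with normal bundle $N$ of rank $c$.
Then $\gamma^{*}$ has a left adjoint $\gamma_{!} = \gamma_{*}(- \otimes \det N)$, and for $E \in D^{b}(Y,W|_{Y})$:
\begin{enumerate}
\item the cone of $\gamma^{*}\gamma_{*}E \to E$ is an iterated extension of the $E \otimes \wedge^{r}N^{\vee}$ with $1 \le r \le c$;
\item the cone of $E \to \gamma^{*}\gamma_{!}E$ is an iterated extension of the $E \otimes \wedge^{r}N$ with $1 \le r \le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $E$ locally free, and let $F_{\bullet}$ be a finite resolution of $\gamma_{*}E$ by locally free factorisations.
The complex $\gamma^{*}F_{\bullet}$ has homology $\sTor_{r}(\gamma_{*}E, \cO_{Y}) = E \otimes \wedge^{r}N^{\vee}$.
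The only homology of $F_{\bullet}^{\vee}$ is $\sExt^{c}(\gamma_{*}E,\cO_{Z}) = \gamma_{*}(E^{\vee} \otimes \det N)$.
These identifications are natural in the sheaf $E$, so they respect $d$.

Truncating $\gamma^{*}F_{\bullet}$ gives (1).
The computation for $F_{\bullet}^{\vee}$ shows that $\gamma_{!}$ is the conjugate of $\gamma_{*}$ by duality.
Since duality commutes with $\gamma^{*}$, the functor $\gamma_{!}$ is left adjoint to $\gamma^{*}$, and (2) is dual to (1).
\end{proof}

\section{Proofs}
We keep the notation of Section \ref{sec:results}, and the categories $\cG_{j} = \langle \cA_{0}, \ldots, \cA_{j}(j\cL) \rangle$.
By (A5) and (A2), the $\cA_{j}$ and $\cG_{j}$ are admissible in $D^{b}(X)$.
For $l = 0$ the theorem is a tautology with $\cC_{L} = 0$, so assume $l \ge 1$.

\subsection{The LG models}
Let $\cZ_{+}$ be the total space of $\cL^{-1} \otimes L$ over $X$, graded so that fibrewise linear functions have degree $2$.
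The inclusion $L \subseteq H^{0}(X,\cL)$ defines such a function $W$.

Let $\cZ_{-}$ be the total space of $\cN = \cL^{-1} \boxtimes \cM^{-1}$ over $X \times \PP L$, graded in the same way.
The inclusion $\cM^{-1} \subseteq L \otimes \cO_{\PP L}$ gives a map $\beta \colon \cZ_{-} \to \cZ_{+}$, which is the blow-up of the zero section.
We have a commutative square
\[
\begin{array}{ccc}
X \times \PP L & \stackrel{i}{\longrightarrow} & \cZ_{-} \\[2pt]
{\scriptstyle p}\big\downarrow & & \big\downarrow{\scriptstyle \beta} \\[2pt]
X & \stackrel{z}{\longrightarrow} & \cZ_{+}
\end{array}
\]
where $i$ and $z$ are the zero sections.
The pull-backs of $W$, $\cM$ and $\cN$ to $\cZ_{-}$ keep their names.
As $W$ vanishes on the zero sections, restriction gives functors
\[
z^{*} \colon D^{b}(\cZ_{+},W) \to D^{b}(X), \qquad i^{*} \colon D^{b}(\cZ_{-},W) \to D^{b}(X \times \PP L).
\]

For $\cU \subseteq D^{b}(X)$, let $\cU \otimes \cN^{j}$ be the category of objects $p^{*}a \otimes \cN^{j}$ with $a \in \cU$.
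The functor $p^{*}$ is fully faithful and has both adjoints.
Beilinson's resolution of the diagonal of $\PP L$ \cite{Bei} and the K\"unneth formula give
\begin{equation}
\label{eqn:beilinson}
D^{b}(X \times \PP L) = \langle D^{b}(X) \otimes \cN^{l-1}, \ldots, D^{b}(X) \otimes \cN^{0} \rangle.
\end{equation}
Let $\cU \boxtimes D^{b}(\PP L)$ be the category generated by the $\cU \boxtimes \cM^{k}$ for $k \in \ZZ$.
By the Koszul complex on $\PP L$, any $l$ consecutive values of $k$ suffice.

\subsection{The categories $\cD_{L^{\perp}}$, $\cD_{L}^{\vee}$ and $\cC_{L}$}
\label{sec:definitions}
The stacks $\cZ_{\pm}$ are the two GIT quotients of \cite{Ren}.
Following that paper, we let $\cD_{L^{\perp}} = (z^{*})^{-1}\cD$, and we let $\cD^{\vee}_{L}$ consist of the $E \in D^{b}(\cZ_{-},W)$ with $E|_{X \times [f]} \in \cA_{0}$ for every point $[f] \in \PP L$.
Note that $\cD^{\vee}_{L}$ is stable under $- \otimes \cM^{\pm 1}$.
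We define
\[
\cC_{L} = (z^{*})^{-1}\cG_{l-1} \subseteq \cD_{L^{\perp}}.
\]

\begin{lemma}
\label{lem:fibres}
We have $\cD^{\vee}_{L} = (i^{*})^{-1}(\cA_{0} \boxtimes D^{b}(\PP L))$.
\end{lemma}
\begin{proof}
By \eqref{eqn:beilinson} and the K\"unneth formula,
\begin{equation}
\label{eqn:product}
D^{b}(X \times \PP L) = \langle \cA_{0}^{\perp} \boxtimes D^{b}(\PP L), \cA_{0} \boxtimes D^{b}(\PP L) \rangle.
\end{equation}
Restriction to $X \times [f]$ sends these pieces to $\cA_{0}^{\perp}$ and $\cA_{0}$.
So $E \in \cD^{\vee}_{L}$ if and only if the first component of $i^{*}E$ vanishes on every $X \times [f]$.
By Nakayama's lemma, this means that the component is zero.
\end{proof}

\subsection{The decomposition of $\cD_{L^{\perp}}$}
The following is \eqref{eqn:first}.

\begin{prop}
\label{prop:first}
The functor $z_{!}$ is fully faithful on $\cA_{j}(j\cL)$ for $j \ge l$, and
\[
\cD_{L^{\perp}} = \langle \cC_{L}, z_{!}\cA_{l}(l\cL), \ldots, z_{!}\cA_{n}(n\cL) \rangle.
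\]
\end{prop}
\begin{proof}
Let $j \ge l$ and $a \in \cA_{j}(j\cL)$.
By Lemma \ref{lem:koszul}, the cone of $a \to z^{*}z_{!}a$ is built from the objects $a(-r\cL) \otimes \wedge^{r}L$ with $1 \le r \le l$.
These lie in $\cA_{j-r}((j-r)\cL) \subseteq \cG_{j-1}$.
Lemma \ref{lem:peel} therefore applies to $\cG_{j} = \langle \cG_{j-1}, \cA_{j}(j\cL) \rangle$, giving full faithfulness and
\[
(z^{*})^{-1}\cG_{j} = \langle (z^{*})^{-1}\cG_{j-1}, z_{!}\cA_{j}(j\cL) \rangle.
\]
Since $\cG_{j} = \cD$ for $j \ge n$, the claim follows.
\end{proof}

\subsection{The blow-up}
The next lemma lets us move $\cC_{L}$ to $\cZ_{-}$.
It does not involve the Lefschetz decomposition.

\begin{lemma}
\label{lem:blowup}
The functor $\beta^{*} \colon D^{b}(\cZ_{+},W) \to D^{b}(\cZ_{-},W)$ is fully faithful, with image $(i^{*})^{-1}(p^{*}D^{b}(X))$.
\end{lemma}
\begin{proof}
Full faithfulness follows from $\beta_{*}\cO = \cO$ and the projection formula.
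The image lies in the stated category because $i^{*}\beta^{*} = p^{*}z^{*}$.
Conversely, let $E'$ lie in that category, and let $E$ be the cone of $\beta^{*}\beta_{*}E' \to E'$.
Then $\beta_{*}E = 0$ and $i^{*}E = p^{*}a$ for some $a \in D^{b}(X)$.
We must show that $E = 0$.

We first show that $a = 0$.
Factor $\beta$ as the closed immersion $\gamma \colon \cZ_{-} \to \cZ_{+} \times \PP L$ followed by the projection.
Since $z \times \id = \gamma \circ i$, (M2) gives
\[
z^{*}\beta_{*}E = p_{*}i^{*}\gamma^{*}\gamma_{*}E.
\]
The conormal bundle of $\gamma$ is the pull-back of $\cL \boxtimes \Omega^{1}_{\PP L}(1)$.
By Lemma \ref{lem:koszul}, the cone of $p_{*}i^{*}\gamma^{*}\gamma_{*}E \to p_{*}i^{*}E = a$ is built from the objects
\[
a(r\cL) \otimes H^{*}(\PP L, \Omega^{r}_{\PP L}(r)), \qquad 1 \le r \le l-1,
\]
which vanish by Bott's formula.
Hence $a = z^{*}\beta_{*}E = 0$.

So $i^{*}E = 0$, and we finish with a graded Nakayama argument.
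The ideal of the zero section of $\cZ_{-}$ is $\cN^{-1}[-2]$.
The map $E \otimes \cN^{-1}[-2] \to E$ has cone $i_{*}i^{*}E = 0$, so $E \cong E \otimes \cN^{-k}[-2k]$ for all $k \ge 0$.
Take $E$ locally free, and view $\sHom(E,E)$ as a complex of quasi-coherent sheaves on $X \times \PP L$.
It is bounded below, being finitely generated over the non-negatively graded algebra $\cO_{\cZ_{-}}$.
Our isomorphism is an element of $\mathbb{H}^{-2k}(X \times \PP L, \sHom(E,E) \otimes \cN^{-k})$, and this group vanishes for large $k$.
Thus $E = 0$.
\end{proof}

\subsection{The enlarged window}
For $0 \le k \le l-1$, use \eqref{eqn:beilinson} to define
\[
\cS_{k} = \langle \cG_{l-1} \otimes \cN^{l-1}, \ldots, \cG_{k} \otimes \cN^{k} \rangle \subseteq D^{b}(X \times \PP L).
\]
Our window is $\cW = (i^{*})^{-1}\cS_{0}$.
Define $\Phi_{j} \colon D^{b}(X) \to D^{b}(\cZ_{-},W)$ by
\[
\Phi_{j}(a) = i_{*}(p^{*}a \otimes \cN^{j}).
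\]
By Lemma \ref{lem:koszul} we also have $\Phi_{j}(a) = i_{!}(p^{*}a \otimes \cN^{j-1})$.
The two expressions show that $\Phi_{j}$ has both adjoints.

\begin{prop}
\label{prop:window}
The functor $\Phi_{j}$ is fully faithful on $\cG_{j-1}$ for $1 \le j \le l-1$, and
\[
\cW = \langle \cC', \Phi_{l-1}\cG_{l-2}, \ldots, \Phi_{1}\cG_{0} \rangle,
\]
where $\cC' = (\beta^{*}\cC_{L}) \otimes \cN^{l-1}$ is equivalent to $\cC_{L}$.
\end{prop}
\begin{proof}
We have $\cS_{j-1} = \langle \cS_{j}, \cG_{j-1} \otimes \cN^{j-1} \rangle$.
For $b$ in the second piece, Lemma \ref{lem:koszul} shows that the cone of $b \to i^{*}i_{!}b$ is $b \otimes \cN$.
This lies in $\cS_{j}$, because $\cG_{j-1} \subseteq \cG_{j}$.
Lemma \ref{lem:peel} now gives full faithfulness and
\[
(i^{*})^{-1}\cS_{j-1} = \langle (i^{*})^{-1}\cS_{j}, \Phi_{j}\cG_{j-1} \rangle, \qquad 1 \le j \le l-1.
\]
By Lemma \ref{lem:blowup} and the relation $i^{*}\beta^{*} = p^{*}z^{*}$, the functor $\beta^{*}$ identifies $\cC_{L}$ with $(i^{*})^{-1}(p^{*}\cG_{l-1})$.
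Twisting by $\cN^{l-1}$, we get $(i^{*})^{-1}\cS_{l-1} = \cC'$.
\end{proof}

We next locate $\cD^{\vee}_{L}$ inside $\cW$.

\begin{lemma}
\label{lem:complement}
For each $j \ge 0$ there is a left admissible subcategory $\cK_{j} \subseteq D^{b}(X)$ with
\[
\cG_{j} = \langle \cK_{j}, \cA_{0}(j\cL) \rangle \qquad \text{and} \qquad \cG_{j-1} = \langle \cK_{j}, \cA_{j}^{*}(j\cL) \rangle.
\]
\end{lemma}
\begin{proof}
If $k > j$, then $\cA_{k} \subseteq \cA_{k-j}$, and so
\[
\Hom(\cA_{k}(k\cL), \cA_{0}(j\cL)) = \Hom(\cA_{k}((k-j)\cL), \cA_{0}) = 0.
\]
Since $\cA_{0}(j\cL) \subseteq \cD$, it follows that $\cA_{0}(j\cL) \subseteq \cG_{j}$.
Let $\cK_{j}$ be its right orthogonal in $\cG_{j}$.
This is left admissible in $\cG_{j}$, hence in $D^{b}(X)$, and
\[
\cG_{j} = \langle \cK_{j}, \cA_{0}(j\cL) \rangle = \langle \cK_{j}, \cA_{j}^{*}(j\cL), \cA_{j}(j\cL) \rangle.
\]
Comparing with $\cG_{j} = \langle \cG_{j-1}, \cA_{j}(j\cL) \rangle$ gives the second equality.
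\end{proof}

\begin{prop}
\label{prop:orthogonal}
The category $\cD^{\vee}_{L}$ is contained in $\cW$, where it is the left orthogonal of $\Phi_{l-1}\cK_{l-1}, \ldots, \Phi_{1}\cK_{1}$.
\end{prop}
\begin{proof}
By the first equality of Lemma \ref{lem:complement}, the category $\cS_{0}$ is generated by
\[
\cK_{j} \otimes \cN^{j} = \cK_{j}(-j\cL) \boxtimes \cM^{-j} \qquad \text{and} \qquad \cA_{0}(j\cL) \otimes \cN^{j} = \cA_{0} \boxtimes \cM^{-j}
\]
for $0 \le j \le l-1$.
Those of the first kind lie in $\cA_{0}^{\perp} \boxtimes D^{b}(\PP L)$, and those of the second kind generate $\cA_{0} \boxtimes D^{b}(\PP L)$.
By \eqref{eqn:product} and (A1), the category $\cA_{0} \boxtimes D^{b}(\PP L)$ is therefore the left orthogonal in $\cS_{0}$ of the $\cK_{j} \otimes \cN^{j}$.
As $\cK_{0} = 0$, the claim follows from Lemma \ref{lem:fibres} and the adjunction $\Hom(E, \Phi_{j}a) = \Hom(i^{*}E, p^{*}a \otimes \cN^{j})$.
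\end{proof}

\subsection{The decomposition of $\cD^{\vee}_{L}$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:first} gives \eqref{eqn:first}.
For \eqref{eqn:second}, substitute the second equality of Lemma \ref{lem:complement} into Proposition \ref{prop:window}:
\[
\cW = \big\langle \cC',\ \Phi_{l-1}\cK_{l-1},\ \Phi_{l-1}(\cA_{l-1}^{*}((l-1)\cL)),\ \ldots,\ \Phi_{1}\cK_{1},\ \Phi_{1}(\cA_{1}^{*}(\cL)) \big\rangle.
\]
Each $\Phi_{j}\cK_{j}$ is left admissible, since $\cK_{j}$ is and $\Phi_{j}$ has a left adjoint.
By Proposition \ref{prop:orthogonal}, we may apply Lemma \ref{lem:delete} with these as the $\cQ_{k}$ and with $\cR = \cD^{\vee}_{L}$.
Let $\pi \colon \cW \to \cD^{\vee}_{L}$ be the right adjoint of the inclusion.
For $1 \le j \le l-1$ we obtain a fully faithful functor
\[
b_{j} \colon \cA_{j}^{*} \to \cD^{\vee}_{L}, \qquad b_{j}(a) = \pi\Phi_{j}(a(j\cL)) \otimes \cM^{j}.
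\]
Writing $\cB_{j}$ for its image, we have
\begin{equation}
\label{eqn:almost}
\cD^{\vee}_{L} = \langle \pi\cC', \cB_{l-1}(-(l-1)\cM), \ldots, \cB_{1}(-\cM) \rangle, \qquad \pi\cC' \cong \cC_{L}.
\end{equation}
Here $\cB_{j} \cong \cA_{j}^{*}$, which is zero for $j < m$.
Three points remain.

\emph{The $\cB_{j}$ are nested.}
For $a \in \cA_{j}^{*}$ and $E \in \cD^{\vee}_{L}$, adjunction gives
\begin{equation}
\label{eqn:represents}
\Hom(E, b_{j}(a)) = \Hom(E \otimes \cM^{-j}, i_{*}(a \boxtimes \cM^{-j})) = \Hom(i^{*}E, p^{*}a),
\end{equation}
naturally in $E$.
The right hand side does not depend on $j$.
For $j \le l-2$ we have $a \in \cA_{j}^{*} \subseteq \cA_{j+1}^{*}$, so Yoneda's lemma gives $b_{j}(a) \cong b_{j+1}(a)$.
Hence $\cB_{j} \subseteq \cB_{j+1}$.

\emph{The $\cB_{j}$ are admissible.}
The category $\cA_{j}^{*}$ is left admissible in $\cA_{0}$, so it is saturated by (A4).
For $y \in \cW$, the cone of $\pi y \to y$ is built from objects of the $\Phi_{k}\cK_{k}$.
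Hence every object of $\cB_{j}(-j\cM)$ is built from objects in the images of the $\Phi_{k}$.
These functors have both adjoints and $X$ is ext finite, so the Hom spaces between such an object and any other have finite dimension, in both directions.
By (A5), $\cB_{j}(-j\cM)$ is admissible in $\cD^{\vee}_{L}$, and so is its twist $\cB_{j}$.

\emph{The order of the pieces.}
Let $\cB = \langle \cB_{l-1}(-(l-1)\cM), \ldots, \cB_{m}(-m\cM) \rangle$, which is admissible by (A2).
Then $\cD^{\vee}_{L} = \langle \cB, {}^{\perp}\cB \rangle$, and by (A3) and \eqref{eqn:almost} we have ${}^{\perp}\cB \cong \cB^{\perp} = \pi\cC' \cong \cC_{L}$.
This is \eqref{eqn:second}.
\end{proof}

\begin{remark}
By \eqref{eqn:represents}, the category $\cB_{j}$ is the projection of $i_{*}p^{*}\cA_{j}^{*}$ to $\cD^{\vee}_{L}$ by the right adjoint of the inclusion.
This is how $\cB_{j}$ is defined in \cite{Ren}, so the two proofs produce the same subcategories of $\cD^{\vee}_{L}$.
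\end{remark}

\end{document}
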